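# HYPERPLANE SPLITS OF MATROID BASE POLYTOPES: SHORT PROOFS

Claude

*Autonomous unpublished manuscript*

ABSTRACT. A *hyperplane split* of the base polytope $P(M)$ of a matroid $M$ expresses $P(M)$ as the union of two matroid base polytopes that meet in a common face. Chatelain and Ramírez Alfonsín proved that every *good partition* of $M$ yields a nontrivial hyperplane split. They also proved that $P(M_1\oplus M_2)$ has such a split exactly when $P(M_1)$ or $P(M_2)$ has one, and that $P(M)$ has none when $M$ is binary. We give short self-contained proofs of the three theorems. The first follows from one inequality, which shows both that the two families of bases are matroids and that their polytopes fill the two halves of $P(M)$. The third follows from one application of the basis exchange axiom.

## 1. INTRODUCTION

Our matroid terminology is that of Oxley [14]. Let $M$ be a matroid of rank $r$ on $E=\{1,\dots,n\}$, with bases $\mathcal B(M)$, independent sets $\mathcal I(M)$ and rank function $\operatorname{rk}$. For $S\subseteq E$ and $x\in\mathbb R^n$, write $\chi_S$ for the incidence vector of $S$ and put $x(S)=\sum_{i\in S}x_i$. The *base polytope* and the *independent set polytope* of $M$ are

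$$P(M)=\operatorname{conv}\{\chi_B : B\in\mathcal B(M)\},\qquad P_{\rm ind}(M)=\operatorname{conv}\{\chi_I : I\in\mathcal I(M)\}.$$

The only $0/1$ points of $P(M)$ are its vertices. Hence, for a matroid $N$ on $E$, the inclusion $P(N)\subseteq P(M)$ means that $\mathcal B(N)\subseteq\mathcal B(M)$.

A *decomposition* of $P(M)$ is an expression $P(M)=P(M_1)\cup\dots\cup P(M_t)$ in which the $M_i$ are matroids and any two pieces meet in a face of each. It is *nontrivial* if no piece equals $P(M)$, and it is a *hyperplane split* if $t=2$. We call $P(M)$ *indecomposable* if it has no nontrivial decomposition.

Such decompositions occur in the work of Kapranov [7] and Lafforgue [10] on Grassmannians, of Speyer [15] on tropical linear spaces, and of Billera, Jia and Reiner [1] on quasisymmetric functions. Chatelain and Ramírez Alfonsín [2] proved three theorems on the existence of hyperplane splits, stated below as Theorems 1, 2 and 3. The first, on good partitions, is also the starting point of their sequel [3].

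Their proof of Theorem 1 verifies the exchange axiom for the two pieces. It then establishes seven further claims, using the description of the edges of $P(M)$, the connectivity of the base graph and a proposition on cutting polytopes. The theorem can also be deduced from the splitting criteria of Kim [9, Theorem 4.1] or Kashiwabara [8, Theorem 22], which reduce the question to the cross-section of $P(M)$ by the hyperplane. The work then lies in passing from the cross-section to the two halves. The usual way to do this is to describe the edges of a cut polytope and to apply, in both directions, the characterization of matroid polytopes by their edges [6].

The proof in [2] of Theorem 3, on binary matroids, rests on Maurer's structure theorems for base graphs [12]. More is known: the base polytope of a binary matroid is indecomposable. This follows from Lucas's description of the weak images of binary matroids [11], as discussed in [8]. Olarte, Panizzut and Schröter [13, Corollary 31] derive it from Tutte's excluded minor theorem and their result that a matroid subdivision is determined by its 3-skeleton. See also Dress and Wenzel [4] for the corresponding statement about valuations. For general binary matroids we treat only the case $t=2$, as in [2].

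Our proofs use none of these results. They need only the usual matroid axioms, linear algebra and elementary convexity. In particular, the proofs of the three theorems use neither the base graph nor the description of the edges of $P(M)$.

In Section 2 we derive Theorem 1 from a single inequality. Section 3 treats direct sums, where we claim only a shorter version of the argument of [2]. In Section 4 we prove Theorem 3, without assuming that the two pieces meet in a face. We end by recovering the result of [2] on hypercubes.

## 2. DECOMPOSITION

Let $(E_1,E_2)$ be a partition of $E$ and let $r_i=\operatorname{rk}(E_i)$. Following [2], we call the partition *good* if there are integers $0<k_1<r_1$ and $0<k_2<r_2$ such that

(P1) $k_1+k_2=r$, and

(P2) if $X\subseteq E_1$ and $Y\subseteq E_2$ are independent, $|X|\le k_1$ and $|Y|\le k_2$, then $X\cup Y$ is independent.

The parameters used in [2] are $a_i=r_i-k_i$. Fix a good partition and put

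$$\mathcal I_1=\{I\in\mathcal I(M): |I\cap E_1|\le k_1\}.$$

Every $x\in P_{\rm ind}(M)$ satisfies $x\ge0$ and $x(S)\le\operatorname{rk}(S)$ for all $S$, because the vertices do.

**Lemma 1.** *Let $S\subseteq E$, and let $I$ be maximal under inclusion among the members of $\mathcal I_1$ contained in $S$. Then*

$$x(S)\le |I|\qquad\text{for every } x\in P_{\rm ind}(M)\text{ with } x(E_1)\le k_1.$$

*Proof.* This is clear if $|I|=\operatorname{rk}(S)$. Otherwise $I+e$ is independent in $M$ for some $e\in S\setminus I$. Then $|I|<r$, and the maximality of $I$ forces $|I\cap E_1|=k_1$. Hence $|I\cap E_2|<k_2$ by (P1).

If $(I\cap E_2)+f$ were independent for some $f\in (S\cap E_2)\setminus I$, then (P2) would give $I+f\in\mathcal I_1$, contrary to maximality. Thus $|I\cap E_2|=\operatorname{rk}(S\cap E_2)$, and

$$x(S)\le x(E_1)+x(S\cap E_2)\le k_1+\operatorname{rk}(S\cap E_2)=|I|. \qquad\square$$

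The step of augmenting inside $E_2$ and invoking (P2) comes from [2, Lemma 1]. The gain is that the inequality holds for fractional $x$, so it settles the geometry as well. To see this we use Edmonds's greedy argument [5], which is written out in the last paragraph of the next proof.

**Theorem 1.** *Let $(E_1,E_2)$ be a good partition for $M$. For $i=1,2$, the family*

$$\mathcal B_i=\{B\in\mathcal B(M): |B\cap E_i|\le k_i\}$$

*is the set of bases of a matroid $M_i$, and $P(M)=P(M_1)\cup P(M_2)$ is a nontrivial hyperplane split.*

*Proof.* Let $Q_i=\{x\in P(M): x(E_i)\le k_i\}$. By (P1), these are the two halves into which the hyperplane $x(E_1)=k_1$ cuts $P(M)$. They therefore cover $P(M)$ and meet in a face of each. A base with $r_2>k_2$ elements in $E_2$ belongs to $\mathcal B_1\setminus\mathcal B_2$, and likewise $\mathcal B_2\setminus\mathcal B_1\neq\emptyset$. So neither half is all of $P(M)$. By symmetry, it remains to show that $\mathcal B_1$ defines a matroid with base polytope $Q_1$.

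Taking $x=\chi_J$ in Lemma 1, with $J\in\mathcal I_1$ and $J\subseteq S$, gives $|J|\le|I|$. So for every $S$ the maximal members of $\mathcal I_1$ inside $S$ have the same size. As $\mathcal I_1$ is closed under taking subsets, it is the family of independent sets of a matroid $M_1$. Since $\mathcal B_1\ne\emptyset$, this matroid has rank $r$ and its set of bases is $\mathcal B_1$. Clearly $P(M_1)\subseteq Q_1$.

Conversely, let $x\in Q_1$ and $w\in\mathbb R^n$. Relabel $E$ so that $w_1\ge\dots\ge w_n$, and put $S_j=\{1,\dots,j\}$. Scan $1,\dots,n$ in order, keeping each element that preserves independence in $M_1$. This gives a base $B$ of $M_1$ such that each $B\cap S_j$ is a maximal member of $\mathcal I_1$ inside $S_j$. Since $|B|=r=x(E)$, summation by parts and Lemma 1 give

$$\langle w,\chi_B-x\rangle=\sum_{j=1}^{n-1}(w_j-w_{j+1})\bigl(|B\cap S_j|-x(S_j)\bigr)\ge0 .$$

Thus no linear functional separates $x$ from $P(M_1)$, and so $x\in P(M_1)$. $\square$

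**Remark 1.** The further properties obtained in [2] can be read off directly. The hyperplane has vertices of $P(M)$ strictly on both sides, so the common face is a facet of both pieces. Its vertices correspond to $\mathcal B_1\cap\mathcal B_2$. By (P2), this is the set of bases of the direct sum of the truncations of $M|_{E_1}$ and $M|_{E_2}$ to ranks $k_1$ and $k_2$.

**Example 1:** Let $M$ be uniform of rank $r$. Then (P2) follows from (P1), so Theorem 1 applies whenever $k_1+k_2=r$ and $0<k_i<|E_i|$ for $i=1,2$. For $n=4$, $r=2$ and $E_1=\{1,2\}$, it cuts an octahedron into two square pyramids. Here $M_1$ has every pair except $\{1,2\}$ as a base.

## 3. DIRECT SUM

In this section $M_1$ and $M_2$ are arbitrary matroids, of ranks $r_1$ and $r_2$, on disjoint sets $E_1$ and $E_2$. A base of the *direct sum* $M_1\oplus M_2$ is the union of a base of $M_1$ and a base of $M_2$. Consequently $P(M_1\oplus M_2)=P(M_1)\times P(M_2)$.

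**Theorem 2.** *The polytope $P(M_1\oplus M_2)$ admits a nontrivial hyperplane split exactly when at least one of $P(M_1)$ and $P(M_2)$ admits one.*

An analogue for decomposability is given in [8, Section 3.1]. We follow the plan of [2], but apply its covering argument to the polytopes themselves. This removes the need to examine hyperplanes and edges. The following lemma is a standard fact about separators [14, Section 4.2].

**Lemma 2.** *If $N$ is a matroid with $P(N)\subseteq P(M_1)\times P(M_2)$, then $P(N)=P(N|_{E_1})\times P(N|_{E_2})$.*

*Proof.* Every base of $N$ has exactly $r_i$ elements in $E_i$. So $N|_{E_i}$ has rank $r_i$, and every base of $N$ is the union of a base of $N|_{E_1}$ and a base of $N|_{E_2}$. Conversely, any such union spans $N$ and has $r_1+r_2$ elements, so it is a base of $N$. $\square$

*Proof of Theorem 2.* Write $P_i=P(M_i)$. A set $F\times P_2$ is a face of a polytope $Q\times P_2$ exactly when $F$ is a face of $Q$. Hence two matroid base polytopes $Q,R$ form a nontrivial split of $P_1$ if and only if $Q\times P_2$ and $R\times P_2$ form one of $P_1\times P_2$. It suffices to show that every nontrivial split of $P_1\times P_2$ has this form, up to interchanging the factors.

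By Lemma 2, the pieces of such a split are products $Q_1\times Q_2$ and $R_1\times R_2$ of matroid base polytopes. The first piece is proper, so we may assume that there is a point $x\in P_1\setminus Q_1$. Then $\{x\}\times P_2$ lies in the second piece, whence $R_2=P_2$. The second piece is also proper, so $R_1\ne P_1$. The same reasoning now gives $Q_2=P_2$. $\square$

## 4. BINARY MATROIDS

A matroid is *binary* if it is represented by the columns of a matrix over $\mathbb F_2$. The only property of this field that we need is that distinct vectors have distinct supports. The next lemma takes the place of the induction on squares of the base graph in [2, Corollary 5 and Lemma 3].

**Lemma 3.** *Let $M$ be binary, let $N$ be a matroid with $\mathcal B(N)\subseteq\mathcal B(M)$, and let $A,B\in\mathcal B(M)$ satisfy $|A\setminus B|\ge2$. Suppose that every base of $M$ of the form $B-b+a$, with $a\in A\setminus B$ and $b\in B\setminus A$, is a base of $N$. Then $B$ is a base of $N$.*

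*Proof.* Represent $M$ over $\mathbb F_2$ by a matrix whose rows are indexed by $B$ and whose columns in $B$ form the identity. Let $D$ be the submatrix with rows $B\setminus A$ and columns $A\setminus B$. Then $D_{ba}=1$ exactly when $B-b+a\in\mathcal B(M)$, and $D$ is nonsingular because $A$ is a base.

Take two columns $a,a'$ of $D$. They are distinct and nonzero. So, after interchanging them if necessary, there are rows $b\neq b'$ with

$$D_{ba}=1,\qquad D_{ba'}=0,\qquad D_{b'a'}=1 .$$

By hypothesis, $B-b+a$ and $B-b'+a'$ are bases of $N$. The exchange axiom in $N$ allows us to replace the element $a$ of the first by $a'$ or by $b$. The set $B-b+a'$ is not a base of $M$, so $B$ is a base of $N$. $\square$

**Theorem 3.** *If $M$ is binary, then $P(M)$ is not the union of two matroid base polytopes properly contained in it. In particular, it has no nontrivial hyperplane split.*

*Proof.* Let $P(M_1),P(M_2)\subsetneq P(M)$. Choose bases $A\notin\mathcal B(M_2)$ and $B\notin\mathcal B(M_1)$ of $M$, possibly equal, with $|A\setminus B|$ as small as possible. Every base of $M$ that is closer to $A$ than $B$ is must then belong to $\mathcal B(M_1)$. Lemma 3, with $N=M_1$, shows that $|A\setminus B|\le1$.

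Consider the point $x=\frac12(\chi_A+\chi_B)$ of $P(M)$. In any expression of $x$ as a convex combination of vertices, each base that occurs contains $A\cap B$ and is contained in $A\cup B$. It is therefore $A$ or $B$, and both must occur. So $x$ lies in neither $P(M_1)$ nor $P(M_2)$. $\square$

**Example 2:** Let $M$ be uniform of rank 2 on four elements, and let $N$ be the matroid $M_1$ of Example 1. The conclusion of Lemma 3 fails for $A=\{3,4\}$ and $B=\{1,2\}$. Over $\mathbb F_3$ we may take $D$ to have the columns $(1,1)$ and $(1,-1)$, which are independent but have the same support.

The result of [2] on hypercubes is a consequence of Lemma 2.

**Corollary 1.** *If the 1-skeleton of $P(M)$ is a hypercube, then $P(M)$ is indecomposable.*

*Proof.* Two bases that differ by a single exchange span an edge, since they are the only bases between their intersection and their union. Fix a base $B$. Two distinct bases $B-b+a$ and $B-b'+a'$, with $a,a'\notin B$, would form a triangle with $B$ if $a=a'$ or $b=b'$. A hypercube has no triangles, so the fundamental circuits of $B$ are pairwise disjoint and have at most two elements.

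Thus $M$ is a direct sum of loops, coloops and parallel pairs, and $P(M)$ is the corresponding product of points and segments. By repeated use of Lemma 2, every matroid base polytope inside $P(M)$ is a product of faces of these factors, and hence a face of $P(M)$. The proper faces of a polytope do not cover it. $\square$
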